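\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\title{Sketching without crayons:\\ Short proofs for fast sparsifying transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs, Gross, Krahmer, Kueng, and Mixon showed that any $A\in\mathbb{R}^{n\times n}$ can be preprocessed in $O(n^3\log n)$ operations so that, whenever $x$ is a unit vector and $Ax$ is $s$-sparse, the entries of $Ax$ of magnitude at least $\epsilon$ can be found with high probability in $O(sn+\epsilon^{-2}\|A\|_{2\to\infty}^2n\log n)$ operations.
Their argument combines a deviation theorem for projective $2$-designs with a construction from Kerdock sets.
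We give short, independent proofs of the deviation theorem and of the algorithmic guarantee.
The first, with its original constants, follows from one application of Markov's inequality.
The second follows from Hoeffding's inequality for a plain average, with no designs, finite fields, or medians, and with only $O(n^2)$ operations of preprocessing.
\end{abstract}

\section{Introduction}

The textbook product of a dense $m\times n$ matrix with a vector costs $\Theta(mn)$ operations.
When one matrix is applied to many vectors, and each product has only a few significant entries, one may hope to find those entries at a much lower cost.
Sparse Fourier transforms such as~\cite{HIKP} achieve this, but they depend on algebraic structure that a matrix learned from data will usually lack.

Fuchs, Gross, Krahmer, Kueng, and Mixon~\cite{FGKKM} gave a fast transform that needs no such structure.
Their main theorem (Theorem~5 in~\cite{FGKKM}) bounds the entrywise error of a median of means of copies of $Azz^\top x$, where $z$ is drawn from a projective $2$-design.
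Its proof computes a variance by rotating coordinates and integrating over the sphere, and then applies Chebyshev's inequality followed by a multiplicative Chernoff bound; this two-stage analysis of the median is the standard one~\cite{AMS,LM}.
To obtain an algorithm, they build a design from a Kerdock set, verify it using field traces and the Heisenberg group, and tabulate its image under $A$ with the fast Walsh--Hadamard transform.

A shorter route to the algorithmic guarantee is implicit in earlier work of Clarkson, Hazan, and Woodruff~\cite[Section~2.2]{CHW}.
To estimate $\langle a,x\rangle$, they draw $j$ with probability $x_j^2$ and return $a_j/x_j$.
Applied to every row of $A$, this already gives the per-vector runtime that we prove below, and it is the simplest earlier route that we know.
However, $a_j/x_j$ is unbounded, so the argument still passes through a variance bound, batching, Chebyshev's inequality, a median, and a Chernoff bound.
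It also calls on a data structure for weighted sampling.

Bounded estimators of inner products are known in other settings.
Van den Nest~\cite{VdN} splits the coordinates according to which vector has the larger entry, and estimates the two partial sums separately.
One can avoid the split by drawing $j$ with probability proportional to $a_j^2+x_j^2$.
This is an instance of the balance heuristic of Veach and Guibas~\cite{VG}.
It was used for matrix products by Magdon-Ismail~\cite{MI} and Hsu~\cite{Hsu}, and Hinsche et al.~\cite{HIJLEC} exploit its boundedness to estimate overlaps of quantum states.

In this paper, we prove both the main theorem of~\cite{FGKKM} and the resulting algorithmic guarantee, each in a few lines.
For the former, we skip the exact variance and merge the two stages of the median analysis into one.
For the latter, we borrow the mixture distribution above and round its weights to integers, after which drawing a sample amounts to reading a random entry of an array.
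Our contribution is these two proofs; we claim neither the mixture nor the per-vector runtime as new.

\subsection{Our approach}

Write $a_1^\top,\ldots,a_m^\top$ for the rows of $A\in\mathbb{R}^{m\times n}$, and put
\[
R:=\|A\|_{2\to\infty}=\max_{i\in[m]}\|a_i\|,
\]
where $\|\cdot\|$ is the Euclidean norm.
We assume $A\neq0$, since otherwise there is nothing to prove.
Let $\Sigma(A,s,\delta)$ be the set of unit vectors $x$ for which at most $s$ entries of $Ax$ exceed $\delta$ in magnitude.
Equivalently, $Ax$ lies within $\ell_\infty$-distance $\delta$ of an $s$-sparse vector.
Let $h_\epsilon(v)$ be the result of zeroing out the entries of $v$ of magnitude less than $\epsilon$.
The task posed in~\cite{FGKKM} is the following.

\begin{problem}
\label{prob.main}
Fix $A\in\mathbb{R}^{m\times n}$, $s\in\mathbb{N}$, and $\epsilon>\delta\geq0$.
After preprocessing $A$, evaluate the map $x\mapsto h_\epsilon(Ax)$ quickly on $\Sigma(A,s,\delta)$.
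\end{problem}

As in~\cite{FGKKM}, we first estimate every entry of $Ax$ to within $(\epsilon-\delta)/2$.
This singles out at most $s$ candidate entries, which we then compute exactly.

To obtain the estimates, we associate with each $v\in\mathbb{R}^n$ satisfying $\|v\|\leq1$ the \textbf{index list} $\Lambda(v)$, an array in which each $j\in[n]$ occurs $\lceil nv_j^2\rceil$ times.
(Sampling from an array with repeated entries is a classical device; see~\cite{Marsaglia}.)
This list has length at most $n\|v\|^2+n\leq2n$, so it can be built, together with its multiplicities, in $O(n)$ operations.
If $a_jx_j$ is a large term of $\langle a,x\rangle$, then $j$ occurs often in $\Lambda(a)$ or in $\Lambda(x)$.
Sampling from the two lists together therefore produces no outliers (Lemma~\ref{lem.bounded}), and an ordinary average suffices (Theorem~\ref{thm.transform}).
Algorithm~\ref{alg.lists} records the procedure.
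We count each arithmetic operation, comparison, array access, and draw of a uniformly random index as one operation.

\begin{algorithm}[t]
\SetAlgoLined
\KwData{Nonzero $A\in\mathbb{R}^{m\times n}$, $\epsilon>\delta\geq0$, $s,N\in\mathbb{N}$, and vectors $x\in\Sigma(A,s,\delta)$}
\KwResult{The nonzero entries of $h_\epsilon(Ax)$ for each $x$}

\medskip

\textit{Preprocessing step}\\
Compute $R$ and build $\Lambda(a_i/R)$ for each $i\in[m]$

\medskip

\textit{Streaming step}\\
Build $\Lambda(x)$\\
\For{$i\in[m]$}{
Let $T$ be the combined length of $\Lambda(a_i/R)$ and $\Lambda(x)$\\
Draw $N$ of these $T$ entries, independently and uniformly\\
Let $\hat\mu_i$ be the average of $TA_{ij}x_j/w_j$ over the drawn indices $j$, where $w_j$ is the combined multiplicity of $j$ in the two lists
}
Put $S:=\{i\in[m]:|\hat\mu_i|>(\epsilon+\delta)/2\}$, and stop with failure if $|S|>s$\\
Compute $\langle a_i,x\rangle$ for each $i\in S$, and report those of magnitude at least $\epsilon$

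\caption{Sparsifying transform from index lists
\label{alg.lists}}
\end{algorithm}

For a comparison, let $\eta$ be the failure probability and let $N$ be the least integer that is at least $32R^2(\epsilon-\delta)^{-2}\log(2m/\eta)$.
The algorithm of~\cite{FGKKM} spends $O(mn^2\log n+n^2\log^2n)$ operations on preprocessing and $O((m+n)N+sn)$ on each vector.
The corresponding costs of Algorithm~\ref{alg.lists} are $O(mn)$ and $O(mN+sn)$.
In particular, when $m=n$, $\delta=0$, and $\eta=n^{-c}$ for a constant $c>0$, each vector costs
\[
O\big(sn+\epsilon^{-2}\|A\|_{2\to\infty}^2n\log n\big)
\]
operations, which is the guarantee announced in~\cite{FGKKM}.
One difference is that our samples depend on $x$ and on the row, whereas theirs depend on neither.
Problem~\ref{prob.main} allows this dependence, and their estimator is covered unchanged by Theorem~\ref{thm.median}.

\subsection{Outline}

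Section~\ref{sec.median} proves the main theorem of~\cite{FGKKM} for an arbitrary projective $2$-design.
Section~\ref{sec.lists} analyzes Algorithm~\ref{alg.lists}.
Neither section depends on the other, and neither needs the Kerdock construction, which we do not reprove.

\section{Fourth moments and the median of means}
\label{sec.median}

Unit vectors $\{u_\ell\}_{\ell\in[L]}$ in $\mathbb{R}^d$ form a \textbf{projective $2$-design} if
\[
\frac1L\sum_{\ell\in[L]}\langle v,u_\ell\rangle^2=\frac{\|v\|^2}{d},
\qquad
\frac1L\sum_{\ell\in[L]}\langle v,u_\ell\rangle^4=\frac{3\|v\|^4}{d(d+2)}
\qquad
\text{for all }v\in\mathbb{R}^d.
\]
This is one of the three equivalent conditions that serve as the definition in~\cite{FGKKM}.
Suppose $d\geq n$, draw $\ell$ uniformly from $[L]$, and let $z\in\mathbb{R}^n$ consist of the first $n$ coordinates of $\sqrt{d}\,u_\ell$.
Padding $v$ with zeros in the definition gives
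\begin{equation}
\label{eq.moments}
\mathbb{E}\langle v,z\rangle^2=\|v\|^2,
\qquad
\mathbb{E}\langle v,z\rangle^4\leq3\|v\|^4
\qquad
\text{for all }v\in\mathbb{R}^n.
\end{equation}
We use nothing else about $z$, so the following result contains Theorem~5 of~\cite{FGKKM}.
For an even number of values, the median may be any point between the two middle ones.

\begin{theorem}
\label{thm.median}
Let $z$ be any random vector satisfying~\eqref{eq.moments}, let $x\in\mathbb{R}^n$ be a unit vector, and let $\gamma,\eta>0$.
Suppose the positive integers $J$ and $K$ satisfy
\[
J\geq\frac{4e^2\|A\|_{2\to\infty}^2}{\gamma^2},
\qquad
K\geq2\log\Big(\frac{m}{\eta}\Big).
\]
Split $JK$ independent copies of $y:=Azz^\top x$ into $K$ batches of size $J$, and let $\hat\mu$ be the entrywise median of the batch averages $\overline{y}_1,\ldots,\overline{y}_K$.
Then
\[
\mathbb{P}\{\|\hat\mu-Ax\|_\infty<\gamma\}\geq1-\eta.
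\]
\end{theorem}

\begin{proof}
Dividing $A$ and $\gamma$ by $R$, we may assume $R=1$.
The symmetric matrix $\mathbb{E}zz^\top$ has the same quadratic form as $I$ by~\eqref{eq.moments}, so it equals $I$, and $\mathbb{E}y=Ax$.
Fix $i\in[m]$.
Then
\[
\operatorname{Var}(y_i)
\leq\mathbb{E}\big[\langle a_i,z\rangle^2\langle x,z\rangle^2\big]
\leq\tfrac12\mathbb{E}\langle a_i,z\rangle^4+\tfrac12\mathbb{E}\langle x,z\rangle^4
\leq3,
\]
and so the independent errors $t_k:=(\overline{y}_k-Ax)_i/\gamma$ satisfy $\mathbb{E}t_k^2\leq3/(J\gamma^2)\leq3/(4e^2)$.
If $|\hat\mu_i-(Ax)_i|\geq\gamma$, then $|t_k|\geq1$ for at least $K/2$ values of $k$, in which case $\prod_k(1+8t_k^2)\geq9^{K/2}=3^K$.
Markov's inequality now gives
\[
\mathbb{P}\{|\hat\mu_i-(Ax)_i|\geq\gamma\}
\leq3^{-K}\prod_{k\in[K]}(1+8\,\mathbb{E}t_k^2)
\leq\Big(\frac13+\frac{2}{e^2}\Big)^K
\leq e^{-K/2}
\leq\frac{\eta}{m},
\]
since $\frac13+\frac{2}{e^2}<0.605<e^{-1/2}$.
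Summing over $i\in[m]$ completes the proof.
\end{proof}

Bounding a variance by fourth moments is familiar from Alon, Matias, and Szegedy~\cite{AMS}.
The product above is Chernoff's exponential moment $\prod_k(1+8\cdot\mathbf{1}\{|t_k|\geq1\})$ with each indicator replaced by its upper bound $t_k^2$.
Keeping it as a product, with no further estimates, leaves enough room to reach the constants of~\cite{FGKKM} from the crude variance bound~$3$.

\section{Fast preprocessing with index lists}
\label{sec.lists}

We begin with a single sample in Algorithm~\ref{alg.lists}.

\begin{lemma}
\label{lem.bounded}
Take $a,x\in\mathbb{R}^n$ with $\|a\|\leq1=\|x\|$.
Let $T$ be the combined length of $\Lambda(a)$ and $\Lambda(x)$, and put $w_j:=\lceil na_j^2\rceil+\lceil nx_j^2\rceil$.
If $j$ is a uniformly random one of the $T$ entries of these lists, then $Y:=Ta_jx_j/w_j$ satisfies
\[
\mathbb{E}Y=\langle a,x\rangle,
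\qquad
|Y|\leq2.
\]
\end{lemma}

\begin{proof}
Each $j$ is drawn with probability $w_j/T$, and $w_j=0$ only when $a_jx_j=0$.
This gives the mean.
The bound follows from $T\leq4n$ and $w_j\geq n(a_j^2+x_j^2)\geq2n|a_jx_j|$.
\end{proof}

We will apply Hoeffding's inequality~\cite[Theorem~2]{Hoeffding} in the following form: the average of $N$ independent random variables with values in $[-B,B]$ differs from its expectation by at least $\gamma>0$ with probability at most $2\exp(-N\gamma^2/(2B^2))$.

\begin{theorem}
\label{thm.transform}
In the setting of Problem~\ref{prob.main}, let $\eta\in(0,1)$ and take any integer
\[
N\geq\frac{32\|A\|_{2\to\infty}^2}{(\epsilon-\delta)^2}\log\Big(\frac{2m}{\eta}\Big).
\]
Algorithm~\ref{alg.lists} preprocesses $A$ deterministically in $O(mn)$ operations.
For each $x\in\Sigma(A,s,\delta)$, it then uses $O(mN+sn)$ operations and returns $h_\epsilon(Ax)$ with probability at least $1-\eta$.
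\end{theorem}

\begin{proof}
Put $\gamma:=(\epsilon-\delta)/2$.
By Lemma~\ref{lem.bounded} with $a=a_i/R$, each $\hat\mu_i$ is an average of $N$ independent random variables with mean $(Ax)_i$ and values in $[-2R,2R]$.
Hoeffding's inequality and a union bound give
\[
\mathbb{P}\{\|\hat\mu-Ax\|_\infty\geq\gamma\}
\leq2m\exp\Big(-\frac{N\gamma^2}{8R^2}\Big)
\leq\eta.
\]
Suppose $\|\hat\mu-Ax\|_\infty<\gamma$.
The threshold defining $S$ equals both $\epsilon-\gamma$ and $\delta+\gamma$, so
\[
\{i:|(Ax)_i|\geq\epsilon\}\subseteq S\subseteq\{i:|(Ax)_i|>\delta\}.
\]
The second inclusion gives $|S|\leq s$, and the first then shows that the output is correct.

Finding $R$ and building the $m$ row lists costs $O(mn)$, and building $\Lambda(x)$ costs $O(n)$.
Each of the $mN$ samples costs $O(1)$: draw a position in $[T]$, read $j$ from whichever list contains that position, and look up $A_{ij}$, $x_j$, and the two multiplicities.
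Finally, there are at most $s$ exact inner products, each costing $O(n)$.
\end{proof}

Theorem~\ref{thm.transform} never needs more samples per entry than the algorithm of~\cite{FGKKM}.
Indeed, if $J$ and $K$ satisfy the hypotheses of Theorem~\ref{thm.median} with $\gamma=(\epsilon-\delta)/2$, then $8\log(2m/\eta)\leq8\log2+4K\leq4e^2K$, so $N=JK$ is an admissible choice.

\end{document}
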